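\documentclass[reqno]{amsart}
\usepackage{amsmath,amssymb,amsthm,lmodern}
\usepackage[left=3cm,right=3cm,top=3.5cm,bottom=3cm]{geometry}
\usepackage[hidelinks]{hyperref}

\renewcommand{\P}{\mathsf P}
\renewcommand{\epsilon}{\varepsilon}
\newcommand{\R}{\mathsf R}
\newcommand{\Q}{\mathsf Q}
\newcommand{\q}{\mathsf q}
\newcommand{\C}{\mathsf C}
\newcommand{\W}{\mathsf W}
\newcommand{\Semi}{\mathsf S}
\newcommand{\Poi}{\mathsf{Poi}}
\newcommand{\Leb}{\mathsf{Leb}}
\newcommand{\ent}{\mathsf{Ent}}
\newcommand{\cpl}{\mathsf{cpl}}
\newcommand{\Cpl}{\mathsf{Cpl}}
\newcommand{\IE}{\mathbb E}
\newcommand{\IP}{\mathbb P}
\newcommand{\IN}{\mathbb N}
\newcommand{\IR}{\mathbb R}
\newcommand{\IZ}{\mathbb Z}
\newcommand{\IT}{\mathbb T}
\newcommand{\cE}{\mathcal E}
\newcommand{\cI}{\mathcal I}
\newcommand{\Ps}{\mathcal P_s(\Gamma)}
\newcommand{\apx}{\rightsquigarrow}
\DeclareMathOperator{\dive}{div}

\theoremstyle{plain}
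\newtheorem{thm}{Theorem}[section]
\newtheorem{lem}[thm]{Lemma}
\newtheorem{cor}[thm]{Corollary}
\newtheorem{prop}[thm]{Proposition}
\theoremstyle{definition}
\newtheorem{defi}[thm]{Definition}
\newtheorem{rem}[thm]{Remark}
\numberwithin{equation}{section}

\begin{document}

\title[Gradient flow of the specific entropy via the torus]
{Gradient flow of the specific entropy of stationary point processes:
A short proof via the torus}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Erbar, Huesmann, Jalowy and M\"uller showed that independent Brownian motions,
started from a stationary point process, satisfy the Evolution Variational
Inequality for the specific relative entropy in a transport distance per unit
volume. We give a short and self-contained proof, valid for every initial
distribution of unit intensity. The comparison process is restricted to a box
and otherwise left unchanged, while the partners of its points are wrapped
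around a torus. This removes the boundary modification of the original proof
together with its entropy estimates. Contractivity, displacement convexity and
the HWI inequality are recovered as consequences.
\end{abstract}

\maketitle
\tableofcontents

\section{Introduction}

Since the work of Jordan, Kinderlehrer and Otto \cite{JKO98}, the heat equation
has been understood as the steepest descent of the entropy in the Wasserstein
space. Erbar, Huesmann, Jalowy and M\"uller \cite{EHJM} carried this picture
over to stationary point processes, where both entropy and transport cost have
to be measured per unit volume. Their central result is an Evolution
Variational Inequality (EVI) for infinitely many independent Brownian motions.

The purpose of this note is to prove that inequality in a simpler way. We start
from the definitions and use no result of \cite{EHJM}, nor any other result on
the transport of stationary random measures. We first fix the setting and then
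state the results.

\subsection{Optimal transport for stationary point processes}

Let $\Gamma$ be the space of locally finite counting measures on $\IR^d$ with
the vague topology. Points are always listed with multiplicity. We write
$\theta_z\xi=\xi(\cdot+z)$ for the shifts and $\Ps$ for the set of
shift-invariant distributions on $\Gamma$ with intensity one. Put
$\Lambda_n=[-n/2,n/2)^d$. For $\xi,\eta\in\Gamma$, let $\cpl(\xi,\eta)$ be the
set of measures on $\IR^d\times\IR^d$ with marginals $\xi$ and $\eta$. For
$\P,\R\in\Ps$, let $\Cpl_s(\P,\R)$ be the set of their couplings that are
invariant under all $(\theta_z,\theta_z)$. Following \cite{EHJM},
define\footnote{Closed boxes give the same $c$, because $\Lambda_{n+1}$ contains
the closure of $\Lambda_n$. As an infimum of a Borel function over the sections
of a Borel set, $c$ is universally measurable.}
\begin{align*}
c(\xi,\eta)&=\inf_{\q\in\cpl(\xi,\eta)}\limsup_{n\to\infty}\frac1{n^d}
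\int_{\Lambda_n\times\IR^d}|x-y|^2\,\q(dx,dy),\\
\W_2^2(\P,\R)=\C(\P,\R)&=\inf_{\Q\in\Cpl_s(\P,\R)}\int c\,d\Q .
\end{align*}
Let $\Poi$ be the Poisson process of intensity one and let $\P_A$ denote the
restriction of $\P$ to a set $A$. For the law $\alpha$ of a point process on a
bounded set $A$, we abbreviate the relative entropy $\ent(\alpha|\Poi_A)$ by
$\ent(\alpha)$. The \emph{specific relative entropy} is
\[
\cE(\P)=\sup_{n\in\IN}n^{-d}\,\ent(\P_{\Lambda_n})\in[0,\infty].
\]

\subsection{Gradient flow, displacement convexity and the HWI inequality}

Let $\Semi_t\P$ be obtained from $\P$ by running an independent Brownian motion
with generator $\Delta$ from each point for time $t$. Thus each point $x$ moves
to $x+G_x$, where the $G_x$ are independent with law
$\mathcal N(0,2t\,\mathrm{Id})$. This defines a semigroup on $\Ps$.

\begin{thm}\label{thm:EVI}
For all $\P,\R\in\Ps$ and $t>0$,
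\begin{equation}\label{eq:EVI}
\W_2^2(\Semi_t\P,\R)+2t\,\cE(\Semi_t\P)\le \W_2^2(\P,\R)+2t\,\cE(\R).
\end{equation}
\end{thm}

This is \cite[Theorem 1.5]{EHJM}, arranged so that it makes sense when some
terms are infinite. There it is proved for finite entropies and then extended
to the closure of the domain of $\cE$. Here all $\P$ are treated at once.

The constant $2t$ belongs to the generator $\Delta$. In the arXiv version of
\cite{EHJM} the semigroup is defined with standard Brownian motion, while the
Euclidean EVI is used for $\partial_t=\Delta$. For standard Brownian motion,
$2t$ has to be replaced by $t$; see Remark \ref{rem:normalisation}.

From the theorem and its proof we recover \cite[Theorems 1.3, 1.4 and Corollary
1.6]{EHJM}. The specific Fisher information $\cI$ is recalled in Section
\ref{sec:HWI}.

\begin{cor}\label{cor:main}
Let $\P,\R\in\Ps$ and $t>0$.
\begin{enumerate}
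\item $\W_2(\Semi_t\P,\Semi_t\R)\le\W_2(\P,\R)$.
\item The function $t\mapsto\cE(\Semi_t\P)$ is non-increasing, and
$\cE(\Semi_t\P)\le\W_2^2(\P,\Poi)/(2t)$.
\item Every $\W_2$-geodesic $(\P_s)_{s\in[0,1]}$ in $\Ps$ satisfies
$\cE(\P_s)\le(1-s)\cE(\P_0)+s\,\cE(\P_1)$.
\item If $\W_2(\P,\R)$, $\cE(\R)$ and $\cI(\P)$ are finite, then
$\cE(\P)-\cE(\R)\le\W_2(\P,\R)\sqrt{\cI(\P)}$.
\end{enumerate}
\end{cor}

Let us explain the idea. To apply a finite-dimensional EVI one needs finite
versions of $\P$ and $\R$ with the same number of points. In \cite{EHJM} this
is arranged by adding points to both processes near the boundary of a box. The
entropy of the modified processes then has to be bounded from above, which is a
major part of the work.

However, $\P$ and $\R$ play different roles in \eqref{eq:EVI}. The entropy of
$\R$ is the only one on the right-hand side, and the entropy of $\P$ does not
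occur at all. So we do not touch $\R$. We keep exactly its points in
$\Lambda_n$, whose entropy is at most $n^d\cE(\R)$ by definition. For $\P$ we
take the partners of these points in a cheap matching, wherever they lie, and
reduce them modulo $n$. The two configurations now live on a torus and have the
same number of points, and the cost has not increased. We know nothing about
the entropy of the wrapped partners, and we do not need to. Since they differ
from the restriction of $\P$ in only $o(n^d)$ points, the left-hand side of
\eqref{eq:EVI} is handled by lower semicontinuity.

Besides the modification \cite[Theorem 3.8]{EHJM}, this also dispenses with the
equivariant representation of $\C$, the existence of optimal equivariant
matchings, the ordering of particles, the tiling by independent copies, and the
weak convergence of reflected Brownian particles.

\subsection{Connection to the literature}

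The theorem is due to \cite{EHJM}, and so is the general plan of passing to the
limit in a finite-dimensional EVI. Statement numbers and comparisons refer to
the arXiv version of that paper. Matching the points in a box into an infinite
configuration goes back to the semicouplings of Huesmann and Sturm
\cite{HS13,H16}. It appears in \cite[Lemma 2.6 and Proposition 2.11]{EHJM}, and
our count of the partners outside the box is the estimate of \cite[Lemma
3.5]{EHJM}. The compactness argument in Proposition \ref{prop:lsc} is a variant
of those in \cite{H16} and \cite[Proposition 2.10]{EHJM}. For a fixed joint
distribution, Huesmann and Wachtel \cite{HW26} recently identified the cost per
volume with the limit of one-sided costs on boxes. This is close to the
statements about $\C$ in Section \ref{sec:approx}, but does not involve entropy
or dynamics.

Randomly shifted periodic extensions are a classical tool in large deviations,
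see Georgii and Zessin \cite{GZ93}. The stability of an EVI under lower bounds
and recovery sequences is also a familiar mechanism, see e.g.\ \cite{ASZ09}.
The EVI on compact manifolds is known \cite{DS08,Er10}. Our proof for the flat
torus specialises the argument of Daneri and Savar\'e \cite{DS08}, which builds
on \cite{BB00,OW05}. The derivation of convexity from an EVI is taken from
\cite{DS08} as well, and the classical HWI inequality is due to Otto and
Villani \cite{OV00}. What we add is the one-sided approximation on the torus,
and the observation that it makes the entropy estimates unnecessary.

Other EVIs per unit volume have been obtained for lattice spin systems
\cite{HL25}, for gap metrics on the line \cite{HM25}, and for birth-and-death
dynamics \cite{HSt25,EHS26}. These concern different distances.

\subsection{Structure of the paper}

Section \ref{sec:approx} compares stationary point processes with point
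processes on large tori. Section \ref{sec:EVI} proves the EVI on the torus and
deduces Theorem \ref{thm:EVI}. Section \ref{sec:cons}, which is not needed for
the theorem, proves Corollary \ref{cor:main}.

\section{Constructions and approximations}\label{sec:approx}

Apart from basic measure theory, we use the following classical facts.
\begin{itemize}
\item[(F1)] Relative entropy is convex, weakly lower semicontinuous, and obeys
the chain rule. If the reference measure is a product, it is at least the sum
of the relative entropies of the marginals. See \cite[Chapters 5 and 6]{RAS}.
\item[(F2)] A sequence of random Radon measures on a Euclidean space is
relatively compact in distribution, for the vague topology, if the expected
mass of each compact set is bounded \cite[Lemma 16.15]{Ka02}.
\item[(F3)] If $M$ is a stationary random measure on $\IR^d$ with finite
intensity $\lambda$, then $m^{-d}M(\Lambda_m)$ converges almost surely to a
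random variable with mean $\lambda$ \cite[Corollary 10.19]{Ka02}.
\item[(F4)] A doubly stochastic matrix is a convex combination of permutation
matrices (Birkhoff).
\end{itemize}

\subsection{Point processes on a torus}

We identify the torus $\IT_n=\IR^d/n\IZ^d$ with $\Lambda_n$. Let
$\pi_n:\IR^d\to\IT_n$ be reduction modulo $n$ and $|x-y|_n$ the distance on
$\IT_n$. The map $\pi_n$ is $1$-Lipschitz, and $\Poi_{\Lambda_n}$ is invariant
under the translations of $\IT_n$.

Let $\alpha$ be the law of a finite point process on $\IT_n$. We write
$p_\alpha(k)$ for the probability of having $k$ points, and $\alpha^k$ for the
conditional law on $\IT_n^k$ of these points, listed in uniformly random order.
If $p_\alpha=p_\beta$, put
\begin{equation}\label{eq:Cn}
\C_n(\alpha,\beta)=\sum_{k\ge0}p_\alpha(k)\,W_2^2(\alpha^k,\beta^k),
\end{equation}
where $W_2$ is the usual Wasserstein distance on $\IT_n^k$. Otherwise put
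$\C_n(\alpha,\beta)=\infty$. Then $\C_n^{1/2}$ is symmetric and satisfies the
triangle inequality.

A \emph{pairing} of $\alpha$ and $\beta$ is a random finite list of pairs
$(X_i,Y_i)$ in $\IT_n\times\IT_n$ with $\sum_i\delta_{X_i}\sim\alpha$ and
$\sum_i\delta_{Y_i}\sim\beta$. Shuffling the list and conditioning on its
length shows that $\C_n(\alpha,\beta)$ is the minimum of
$\IE\sum_i|X_i-Y_i|_n^2$ over all pairings.

\begin{defi}\label{def:apx}
For $n\in\IN$, let $\alpha_n$ be the law of a finite point process on $\IT_n$.
We say that $(\alpha_n)$ \emph{approximates} $\P\in\Ps$, and write
$\alpha_n\apx\P$, if for each $n$ there is a coupling of $\xi_n\sim\alpha_n$
and $\xi\sim\P$ such that
\[
\IE\big\|\xi_n-\xi|_{\Lambda_n}\big\|=o(n^d).
\]
Here $\|\cdot\|$ is the total variation norm, which counts the points in which
the configurations differ.
\end{defi}

Clearly $\P_{\Lambda_n}\apx\P$.

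\subsection{Wrapping the partners}

\begin{prop}\label{prop:wrap}
Let $\P,\R\in\Ps$ with $\C(\R,\P)<\infty$. Then there are $\alpha_n\apx\P$ such
that
\[
\C_n(\R_{\Lambda_n},\alpha_n)\le n^d\,\C(\R,\P)+1 .
\]
\end{prop}

\begin{proof}
\emph{Step 1: From couplings to injections.} Let $\eta,\xi\in\Gamma$ and let
$A$ be a bounded Borel set. Denote by $y_1,\dots,y_k$ the points of $\eta$ in
$A$ and by $x_1,x_2,\dots$ all points of $\xi$. Put
\[
a_A=\min_{\sigma\text{ injective}}\ \sum_{i=1}^k|y_i-x_{\sigma(i)}|^2 ,
\]
with $\min\emptyset=\infty$. The minimum exists since $\xi$ is locally finite.
We claim that
\begin{equation}\label{eq:birkhoff}
a_A\le\int_{A\times\IR^d}|y-x|^2\,\q(dy,dx)
\qquad\text{for all }\q\in\cpl(\eta,\xi).
\end{equation}
Dividing mass evenly among coinciding points, we write the integral as
$\sum_{i,j}q_{ij}|y_i-x_j|^2$ with $q_{ij}\ge0$, $\sum_jq_{ij}=1$ and
$\sum_iq_{ij}\le1$. Consider $k$ points $x_j$ nearest to $y_i$. The rows other
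than $i$ give them total mass at most $k-1$. So all of row $i$ can be moved
onto these points, keeping the constraints and not increasing the cost. After
doing this for each row in turn, only finitely many columns are used. Add rows
to make the matrix doubly stochastic. Then (F4) gives \eqref{eq:birkhoff}.

\emph{Step 2: The cost in one box.} Fix $n$. Choose $\Q\in\Cpl_s(\R,\P)$ with
$\int c\,d\Q\le\C(\R,\P)+n^{-d}$, and let $(\eta,\xi)\sim\Q$. Divide
$\Lambda_{mn}$ into $m^d$ translates $A$ of $\Lambda_n$. Summing
\eqref{eq:birkhoff} over them and taking the infimum over $\q$ gives
\[
\limsup_{m\to\infty}m^{-d}\sum_Aa_A\le n^dc(\eta,\xi).
\]
By stationarity, all $a_A$ have the same law. The reverse Fatou lemma, applied
to the averages of $a_A\wedge K$, therefore yields
$\IE[a_{\Lambda_n}\wedge K]\le n^d\int c\,d\Q$ for every $K>0$. Hence
\begin{equation}\label{eq:boxcost}
\IE\,a_{\Lambda_n}\le n^d\,\C(\R,\P)+1 .
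\end{equation}

\emph{Step 3: Wrapping.} Enumerate the points measurably, and let $\sigma$ be
the lexicographically first minimiser for $A=\Lambda_n$. Let
$\xi'=\sum_i\delta_{x_{\sigma(i)}}\le\xi$ be the configuration of partners, and
let $\alpha_n$ be the law of $\xi_n=(\pi_n)_\#\xi'$. The pairing
$(y_i,\pi_nx_{\sigma(i)})$ and \eqref{eq:boxcost} give the asserted bound on
$\C_n$.

If $x_{\sigma(i)}\notin\Lambda_n$, then either $y_i$ is within distance
$\sqrt n$ of $\Lambda_n^c$, or $|y_i-x_{\sigma(i)}|^2\ge n$. Since $\eta$ has
intensity one,
\[
\IE\,\xi'(\Lambda_n^c)\le 2d\,n^{d-1/2}+n^{-1}\IE\,a_{\Lambda_n}=o(n^d).
\]
Moreover, $\IE\,\xi'(\IR^d)=\IE\,\eta(\Lambda_n)=n^d=\IE\,\xi(\Lambda_n)$, which
means that $\IE\,(\xi-\xi')(\Lambda_n)=\IE\,\xi'(\Lambda_n^c)$. Consequently
\[
\IE\big\|\xi_n-\xi|_{\Lambda_n}\big\|
\le\IE\,(\xi-\xi')(\Lambda_n)+\IE\,\xi'(\Lambda_n^c)=o(n^d).\qedhere
\]
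\end{proof}

\subsection{Lower semicontinuity}

\begin{prop}\label{prop:lsc}
If $\alpha_n\apx\P$ and $\beta_n\apx\R$, then
\[
\text{\rm(a)}\quad\cE(\P)\le\liminf_{n\to\infty}n^{-d}\,\ent(\alpha_n),
\qquad\quad
\text{\rm(b)}\quad\C(\P,\R)\le\liminf_{n\to\infty}n^{-d}\,\C_n(\alpha_n,\beta_n).
\]
\end{prop}

\begin{proof}
Let $\xi_n\sim\alpha_n$, and let $U$ be uniform on $\Lambda_n$ and independent
of everything else. The shifted periodic extension
\[
\bar\xi_n=\theta_U\sum_{z\in n\IZ^d}\theta_z\xi_n
\]
is a stationary point process on $\IR^d$. Its intensity
$n^{-d}\,\IE\,\xi_n(\IT_n)$ tends to one. Couple $\xi_n$ with $\xi\sim\P$ as in
Definition \ref{def:apx}, so that $\theta_U\xi\sim\P$. The processes
$\bar\xi_n$ and $\theta_U\xi$ agree on $\Lambda_m$ if $U+\Lambda_m$ is contained
in $\Lambda_n$ and contains no point in which $\xi_n$ and $\xi$ differ. Thus,
for fixed $m$,
\begin{equation}\label{eq:local}
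\IP\big(\bar\xi_n|_{\Lambda_m}\ne(\theta_U\xi)|_{\Lambda_m}\big)
\le\frac{dm}{n}+\frac{m^d}{n^d}\,\IE\big\|\xi_n-\xi|_{\Lambda_n}\big\|
\longrightarrow0 .
\end{equation}

(a) Let $\bar\alpha_{n,m}$ be the law of $\bar\xi_n|_{\Lambda_m}$. Then
$\bar\alpha_{n,n}$ is an average of torus translates of $\alpha_n$. The box
$\Lambda_n$ contains $\lfloor n/m\rfloor^d$ disjoint translates of $\Lambda_m$,
on which the Poisson process is independent. By (F1) and the stationarity of
$\bar\xi_n$,
\[
\ent(\alpha_n)\ge\ent(\bar\alpha_{n,n})
\ge\lfloor n/m\rfloor^d\,\ent(\bar\alpha_{n,m}).
\]
By \eqref{eq:local}, $\bar\alpha_{n,m}\to\P_{\Lambda_m}$ in total variation.
Hence $\liminf_nn^{-d}\ent(\alpha_n)\ge m^{-d}\ent(\P_{\Lambda_m})$, and we take
the supremum over $m$.

(b) Put $K_n=n^{-d}\C_n(\alpha_n,\beta_n)$. We may assume that
$K=\liminf_nK_n$ is finite, and pass to a subsequence on which $K_n$ is finite
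and tends to $K$. Take an optimal pairing $(X_i,Y_i)$. Lift it to points
$x_i,y_i\in\IR^d$ with $|x_i-y_i|=|X_i-Y_i|_n$, and set
\[
\q_n=\sum_i\sum_{z\in n\IZ^d}\delta_{(x_i+z-U,\;y_i+z-U)} .
\]
The law of $\q_n$ is invariant under diagonal shifts. Its marginals
$\bar\xi_n,\bar\eta_n$ are the shifted periodic extensions of
$\sum_i\delta_{X_i}$ and $\sum_i\delta_{Y_i}$. Integrating over $U$ gives, for
$0\le f\in\mathcal C_c(\IR^d)$,
\begin{equation}\label{eq:qn}
\IE\int f(x)|x-y|^2\,d\q_n=\IE\int f(y)|x-y|^2\,d\q_n=K_n\int f .
\end{equation}
By (F2) and Skorokhod's representation theorem, we may assume that along a
further subsequence $(\bar\xi_n,\bar\eta_n,\q_n)\to(\xi,\eta,\q)$ vaguely,
almost surely. The limit is jointly stationary. By \eqref{eq:local} and its
analogue for $\beta_n$, the law of $(\xi,\eta)$ belongs to $\Cpl_s(\P,\R)$.

We check that $\q$ couples $\xi$ and $\eta$. Choose nonnegative
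$\chi_L\in\mathcal C_c(\IR^d)$ that equal $1$ on the ball of radius $L$ and
increase to $1$ as $L\to\infty$. Then
\[
0\le\int f\,d\bar\xi_n-\int f(x)\chi_L(x-y)\,d\q_n
\le L^{-2}\int f(x)|x-y|^2\,d\q_n .
\]
The middle expression converges almost surely to
$\int f\,d\xi-\int f(x)\chi_L(x-y)\,d\q$. This limit is nonnegative, and its
mean is at most $KL^{-2}\int f$ by \eqref{eq:qn} and Fatou's lemma. Letting
$L\to\infty$ gives $\int f(x)\,d\q=\int f\,d\xi$ almost surely. Using countably
many $f$, and arguing in the same way for $\eta$, we obtain
$\q\in\cpl(\xi,\eta)$ almost surely.

Finally, $M(A)=\int_{A\times\IR^d}|x-y|^2\,d\q$ is a stationary random measure.
Its intensity is at most $K$, again by \eqref{eq:qn} and Fatou's lemma. So (F3)
gives
\[
\C(\P,\R)\le\IE\,c(\xi,\eta)\le\IE\lim_{m\to\infty}m^{-d}M(\Lambda_m)\le K .
\qedhere
\]
\end{proof}

The two propositions already contain the metric properties of $\W_2$. Only
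symmetry is needed for Theorem \ref{thm:EVI}.

\begin{cor}\label{cor:metric}
$\W_2$ is an extended distance on $\Ps$.
\end{cor}

\begin{proof}
If $\C(\R,\P)<\infty$, take $\alpha_n$ from Proposition \ref{prop:wrap}. As
$\C_n$ is symmetric, Proposition \ref{prop:lsc}(b) with
$\beta_n=\R_{\Lambda_n}$ gives $\C(\P,\R)\le\C(\R,\P)$. This proves symmetry.
If also $\C(\R,\P')<\infty$, take $\alpha_n'\apx\P'$ from Proposition
\ref{prop:wrap}. The triangle inequality for $\C_n^{1/2}$, with middle point
$\R_{\Lambda_n}$, then gives $\W_2(\P,\P')\le\W_2(\R,\P)+\W_2(\R,\P')$. Clearly
$\C(\P,\P)=0$. Conversely, if $\C(\R,\P)=0$, then $K=0$ in the last proof, so
$\q$ is carried by the diagonal and $\P=\R$.
\end{proof}

\subsection{Semigroups}

Let $\Semi^n_t$ be the semigroup on laws of point processes on $\IT_n$ that
moves each point $x$ to $\pi_n(x+G_x)$, with $G_x$ as before.

\begin{lem}\label{lem:semi}
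If $\alpha_n\apx\P$, then $\Semi_t^n\alpha_n\apx\Semi_t\P$ for every $t>0$.
\end{lem}

\begin{proof}
Couple $\xi_n$ and $\xi$ as in Definition \ref{def:apx}, and give their common
points the same displacement. Each point in which the resulting configurations
differ on $\Lambda_n$ comes from a point in which they differed before, or from
a point $x$ of $\xi$ such that exactly one of $x$ and $x+G_x$ lies in
$\Lambda_n$. Since $\xi$ has intensity one, the expected number of points of
the second kind is
\[
\IE\,\Leb\big(\Lambda_n\,\triangle\,(\Lambda_n-G)\big)
\le2n^{d-1}\,\IE|G|_1=o(n^d),\qquad G\sim\mathcal N(0,2t\,\mathrm{Id}).\qedhere
\]
\end{proof}

\section{The Evolution Variational Inequality}\label{sec:EVI}

\subsection{Fixed number of points on a torus}

Fix $n$ and $k\ge1$. In this subsection, integrals, densities and the relative
entropy $H$ refer to the uniform probability measure on $\IT_n^k$. Let $g_r$ be
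the heat kernel, $\partial_rg_r=\Delta g_r$, and write $\mu_r=\mu*g_r$.

Suppose that smooth positive probability densities $\rho_s$ solve
$\partial_s\rho+\dive(\rho v)=0$ on $[a,b]$ with a smooth field $v$. Then the
flow of $v$ carries $\rho_a$ to $\rho_b$, and the Cauchy--Schwarz inequality
gives
\begin{equation}\label{eq:BB}
W_2^2(\rho_a,\rho_b)\le(b-a)\int_a^b\!\!\int|v_s|^2\rho_s\,ds .
\end{equation}
The following lemma is classical \cite{DS08,Er10}. We include its short proof.

\begin{lem}\label{lem:fixed}
For all probability measures $\mu,\nu$ on $\IT_n^k$ and $t>0$,
\[
W_2^2(\mu_t,\nu)+2tH(\mu_t)\le W_2^2(\mu,\nu)+2tH(\nu).
\]
\end{lem}

\begin{proof}
Choose $X\sim\mu$ and a bounded random vector $V\in\IR^{dk}$ with $X+V\sim\nu$
and $\IE|V|^2=W_2^2(\mu,\nu)$. For $0<\tau<t$ and $s\in[0,1]$ define the smooth
functions
\[
\rho_s(z)=\IE\big[g_{t-s\tau}(z-X-sV)\big]>0,\qquad
j_s(z)=\IE\big[V\,g_{t-s\tau}(z-X-sV)\big].
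\]
Then $\rho_0=\mu_t$, $\rho_1=\nu_{t-\tau}$ and
$\partial_s\rho=-\dive j-\tau\Delta\rho$. So the continuity equation holds with
$\rho v=j+\tau\nabla\rho$, and
$\frac d{ds}H(\rho_s)=\int v_s\cdot\nabla\rho_s$. By Cauchy--Schwarz,
\[
\IE|V|^2\ge\int\frac{|j_s|^2}{\rho_s}
=\int\frac{|\rho_sv_s-\tau\nabla\rho_s|^2}{\rho_s}
\ge\int|v_s|^2\rho_s-2\tau\frac d{ds}H(\rho_s).
\]
Integrate over $s$, and use \eqref{eq:BB} and the bound
$H(\nu_{t-\tau})\le H(\nu)$, which holds by convexity. This gives
\[
W_2^2(\mu_t,\nu_{t-\tau})+2\tau H(\mu_t)\le W_2^2(\mu,\nu)+2\tau H(\nu).
\]
Since $W_2^2(\nu_{t-\tau},\nu)\le2dk(t-\tau)$, the claim follows as
$\tau\uparrow t$.
\end{proof}

\subsection{Random number of points on a torus}

\begin{lem}\label{lem:random}
Let $\alpha,\beta$ be laws of finite point processes on $\IT_n$ with
$p_\alpha=p_\beta$. Then, for $t>0$,
\[
\C_n(\Semi^n_t\alpha,\beta)+2t\,\ent(\Semi^n_t\alpha)
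\le\C_n(\alpha,\beta)+2t\,\ent(\beta).
\]
\end{lem}

\begin{proof}
Let $p=p_\alpha$, and let $p_*$ be the Poisson distribution with mean $n^d$.
Given their number, Poisson points are independent and uniform, and listing
points in random order does not change relative entropy. The chain rule thus
gives
\[
\ent(\beta)=\ent(p|p_*)+\sum_{k\ge1}p(k)H(\beta^k).
\]
The same formula holds for $\Semi^n_t\alpha$, with the same $p$ and with
$(\Semi^n_t\alpha)^k=(\alpha^k)_t$. Apply Lemma \ref{lem:fixed} to
$\alpha^k,\beta^k$, multiply by $p(k)$, sum over $k$, and add
$2t\,\ent(p|p_*)$ to both sides. All terms are nonnegative.
\end{proof}

\subsection{From the torus to the whole space}

\begin{proof}[Proof of Theorem \ref{thm:EVI}]
We may assume that $\C(\P,\R)=\C(\R,\P)$ is finite. Take $\alpha_n\apx\P$ from
Proposition \ref{prop:wrap}. By Lemma \ref{lem:semi} we have
$\Semi^n_t\alpha_n\apx\Semi_t\P$. Now apply, in this order, Proposition
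\ref{prop:lsc}, Lemma \ref{lem:random}, and Proposition \ref{prop:wrap}
together with the definition of $\cE(\R)$:
\begin{align*}
\C(\Semi_t\P,\R)+2t\,\cE(\Semi_t\P)
&\le\liminf_{n\to\infty}n^{-d}\big[\C_n(\Semi^n_t\alpha_n,\R_{\Lambda_n})
+2t\,\ent(\Semi^n_t\alpha_n)\big]\\
&\le\liminf_{n\to\infty}n^{-d}\big[\C_n(\alpha_n,\R_{\Lambda_n})
+2t\,\ent(\R_{\Lambda_n})\big]\\
&\le\C(\P,\R)+2t\,\cE(\R).\qedhere
\end{align*}
\end{proof}

\section{Consequences}\label{sec:cons}

\subsection{Contraction and convexity of the entropy}

We first note that
\begin{equation}\label{eq:t0}
\cE(\P)\le\liminf_{t\downarrow0}\cE(\Semi_t\P).
\end{equation}
Indeed, for $f\in\mathcal C_c(\IR^d)$ the displacements change $\int f\,d\xi$
by at most $\IE\|f(\cdot+G)-f\|_{L^1}$ in mean. This tends to zero, so
$\Semi_t\P\to\P$ weakly. Almost surely under $\P$ no point lies on
$\partial\Lambda_m$. Hence the restrictions to $\Lambda_m$ converge weakly as
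well, and (F1) gives \eqref{eq:t0}.

\begin{proof}[Proof of Corollary \ref{cor:main}, parts (1)--(3)]
(1) Assume $\W_2(\P,\R)<\infty$ and take $\alpha_n$ from Proposition
\ref{prop:wrap}. Giving paired points the same displacement shows that
$\C_n(\Semi^n_t\alpha_n,\Semi^n_t\R_{\Lambda_n})\le
\C_n(\alpha_n,\R_{\Lambda_n})$. Conclude by Lemma \ref{lem:semi} and
Proposition \ref{prop:lsc}(b).

(2) Take $\R=\P$ in \eqref{eq:EVI} and use the semigroup property. For the
second claim take $\R=\Poi$.

(3) Let $w=\W_2(\P_0,\P_1)<\infty$ and $0<s<1$. We may assume that $\cE(\P_0)$
and $\cE(\P_1)$ are finite. Put $b_i=\W_2(\Semi_t\P_s,\P_i)$. Adding
\eqref{eq:EVI} for $(\P_s,\P_0)$ and $(\P_s,\P_1)$ with weights $1-s$ and $s$
gives
\[
(1-s)b_0^2+sb_1^2+2t\,\cE(\Semi_t\P_s)
\le s(1-s)w^2+2t\big[(1-s)\cE(\P_0)+s\,\cE(\P_1)\big].
\]
Since $(1-s)b_0^2+sb_1^2\ge s(1-s)(b_0+b_1)^2\ge s(1-s)w^2$, the distance terms
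can be dropped. Divide by $2t$ and use \eqref{eq:t0}.
\end{proof}

\begin{rem}\label{rem:normalisation}
The inequality determines the semigroup, including its speed. Suppose that
another semigroup $\tilde\Semi$ on $\Ps$ satisfies \eqref{eq:EVI}. Then
\[
\C(\Semi_h\P,\tilde\Semi_h\R)+2h\,\cE(\Semi_h\P)
\le\C(\P,\tilde\Semi_h\R)+2h\,\cE(\tilde\Semi_h\R)
\le\C(\P,\R)+2h\,\cE(\P).
\]
Let $\cE(\P)<\infty$ and iterate this $k$ times with $h=t/k$, starting from
$\R=\P$. The entropies telescope, so
$\C(\Semi_t\P,\tilde\Semi_t\P)\le2t\,\cE(\P)/k$ for all $k$. Thus
$\tilde\Semi_t\P=\Semi_t\P$.

In particular, standard Brownian motion, that is $\tilde\Semi_t=\Semi_{t/2}$,
does not satisfy \eqref{eq:EVI} with the constant $2t$. To see this, take the
Cox process with intensity $1+\cos(2\pi(x_1+u))$, where $u$ is uniform on
$[0,1]$. It has finite specific entropy by convexity, and $\Semi_t$ multiplies
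the cosine by $e^{-4\pi^2t}$.
\end{rem}

\subsection{Specific Fisher information and the HWI inequality}\label{sec:HWI}

For a probability measure $\mu$ with density $\rho$ on an open cube or a flat
torus, let $I(\mu)=4\int|\nabla\sqrt\rho|^2$ if $\sqrt\rho\in W^{1,2}$. In all
other cases let $I(\mu)=\infty$. In the Euclidean form given in \cite[Section
5.2]{EHJM}, the \emph{specific Fisher information} is
\[
\cI(\P)=\limsup_{n\to\infty}n^{-d}I_n(\P),\qquad
I_n(\P)=\sum_{k\ge1}p_{\P_{\Lambda_n}}(k)\,I\big((\P_{\Lambda_n})^k\big),
\]
where $(\P_{\Lambda_n})^k$ is regarded as a measure on the interior of the cube
$\Lambda_n^k$.

\begin{lem}\label{lem:speed}
For all $\P\in\Ps$ and $t>0$ we have $\W_2(\P,\Semi_t\P)\le t\sqrt{\cI(\P)}$.
\end{lem}

\begin{proof}
On a flat torus, the heat flow $\rho_r=\rho*g_r$ has velocity
$-\nabla\log\rho_r$. By Cauchy--Schwarz,
$|\nabla\rho_r|^2/\rho_r\le4|\nabla\sqrt\rho|^2*g_r$. So \eqref{eq:BB} on
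$[\epsilon,t]$, with $\epsilon\downarrow0$, gives
$W_2^2(\mu,\mu_t)\le t^2I(\mu)$.

To pass to the cube, let $\Phi$ fold $\IR^d$ onto the closure of $\Lambda_n$ by
reflections in its faces. This map is the identity on $\Lambda_n$ and induces a
$1$-Lipschitz map on $\IT_{2n}$. We apply it to each point separately. If $\mu$
has density $\rho$ on $\Lambda_n^k$, let $\hat\mu$ be the probability measure
on $\IT_{2n}^k$ with density proportional to $\rho\circ\Phi$. Even reflection
preserves $W^{1,2}$, so $I(\hat\mu)=I(\mu)$. Moreover $\Phi_\#\hat\mu=\mu$.
Since the Gaussian is invariant under reflections, $\Phi_\#\hat\mu_t$ is the
law of $(\Phi(X_i+G_i))_{i\le k}$ with $X\sim\mu$.

Let $\gamma_n$ be obtained from $\P_{\Lambda_n}$ by moving each point $x$ to
$\Phi(x+G_x)$. Applying the above to $\mu=(\P_{\Lambda_n})^k$ and summing over
$k$, we get $\C_n(\P_{\Lambda_n},\gamma_n)\le t^2I_n(\P)$. The proof of Lemma
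\ref{lem:semi} only used that $\pi_n$ is the identity on $\Lambda_n$, so it
also shows $\gamma_n\apx\Semi_t\P$. Now apply Proposition \ref{prop:lsc}(b).
\end{proof}

\begin{proof}[Proof of Corollary \ref{cor:main}, part (4)]
Let $w=\W_2(\P,\R)$. We use Theorem \ref{thm:EVI}, the bound
$w^2-b^2\le2w(w-b)$ with the triangle inequality, and Lemma \ref{lem:speed}:
\[
2t\big[\cE(\Semi_t\P)-\cE(\R)\big]\le w^2-\W_2^2(\Semi_t\P,\R)
\le2w\,\W_2(\P,\Semi_t\P)\le2t\,w\sqrt{\cI(\P)} .
\]
Divide by $2t$ and use \eqref{eq:t0}.
\end{proof}

\section*{List of symbols}

\begin{center}
\begin{tabular}{ll}
$\Ps$ & stationary point processes of intensity one\\
$\Lambda_n$, $\IT_n$, $\pi_n$ & box of side $n$, the corresponding torus,
reduction modulo $n$\\
$\C=\W_2^2$, $\C_n$ & transport cost per volume, transport cost
\eqref{eq:Cn} on the torus\\
$\cE$, $\ent$, $H$ & specific entropy, entropy relative to $\Poi_A$, entropy on
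$\IT_n^k$\\
$\Semi_t$, $\Semi_t^n$ & independent Brownian motions on $\IR^d$ and on
$\IT_n$\\
$\alpha_n\apx\P$ & agreement with $\P$ up to $o(n^d)$ points, Definition
\ref{def:apx}\\
$\cI$ & specific Fisher information
\end{tabular}
\end{center}

\end{document}
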